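\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notations}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Z}{Z}

\numberwithin{equation}{section}

\begin{document}

\title{On the centralizer of $P$ when $[Q,P]=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guccione, Guccione and Valqui showed that an element $P$ of the Weyl algebra generates its own centralizer whenever $[Q,P]=1$ for some $Q$. We give a short proof that uses only the degree and the leading coefficient of a differential operator.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $k$ of characteristic zero, and let $W$ be the first Weyl algebra over $k$, with generators $X,Y$ subject to $[Y,X]=1$. The centralizer $\Z(P)$ of an element $P\in W\setminus k$ is commutative and is a finitely generated $k[P]$-module \cite{A,D}. Guccione, Guccione and Valqui proved in \cite[Th.~2.11]{GGV} that $\Z(P)=k[P]$ if $[Q,P]=1$ for some $Q\in W$. This would also follow from Dixmier's conjecture that every endomorphism of $W$ is an automorphism, a proof of which has been announced in \cite{Zh}.

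The simplest earlier proofs that we know are the two given by Bavula in \cite[Th.~1.5]{B2}. Both rest on the fact that the derivation $[Q,-]$ of $\Z(P)$ has constant \emph{drop} $\deg[Q,R]-\deg R$ on $\Z(P)\setminus k$. To get there, he finds the kernel of the derivation using the finiteness of $\Z(P)$, and bounds the drop using a basis built from the monoid of degrees. He also needs the commutativity of $\Z(P)$, the description in \cite{B1} of the centralizers of homogeneous elements, and a separate argument for $P\in k[XY]$. The structure theorem for locally nilpotent derivations with a slice then completes his proofs.

In this note we prove the theorem from the defining relation alone. We keep one idea from the earlier work: take an element of largest drop, and cancel the leading term of one of its powers against a power of another element. It appears in \cite[Lemma~2.9]{GGV} and, in the form closest to ours, in \cite[Th.~2.2]{B2}. All the other ingredients listed above are removed, for the following reasons.

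\begin{itemize}
\item[-] The derivation is inner, so its drop is at most $\deg Q$.

\item[-] We maximize the drop only over the counterexamples to the formula $\deg[Q,R]=\deg R-\deg P$, allowing the value $-\infty$. Thus the kernel need not be known beforehand, and the theorem follows from the formula by induction.

\item[-] We use the degree in $Y$ instead of the $\mathbb{Z}$-grading of $W$. Leading coefficients then commute, and the only preliminary fact needed about $\Z(P)$ is the classical Lemma~\ref{lem:cancel}.
\end{itemize}

\section{Preliminaries}

This section collects the rules for computing with degrees. Recall that $W$ is a free left $k[X]$-module with basis $1,Y,Y^2,\dots$, and that $Yf=fY+f'$ for $f\in k[X]$.

\begin{notations}
If $A=f_aY^a+\dots+f_1Y+f_0$, with $f_i\in k[X]$ and $f_a\ne 0$, we put

\begin{itemize}
\item[-] $\deg A:=a$, the \emph{degree} of $A$,

\item[-] $\ell(A):=f_a$, the \emph{leading coefficient} of $A$.
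\end{itemize}
We also put $\deg 0:=-\infty$. Thus $\deg(A+B)\le\max\{\deg A,\deg B\}$, with equality if $\deg A\ne\deg B$.
\end{notations}

\begin{proposition}\label{prop:rules}
Let $A,B\in W\setminus\{0\}$ have degrees $a,b$ and leading coefficients $f,g$, respectively. Then:

\begin{enumerate}
\item $\deg(AB)=a+b$ and $\ell(AB)=fg$.

\item If $[A,B]=0$, then $afg'=bf'g$.

\item $\deg[A,B^s]=(s-1)b+\deg[A,B]$ for every $s\ge 1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $A=fY^a+uY^{a-1}+\cdots$ and $B=gY^b+vY^{b-1}+\cdots$, where the dots stand for terms of lower degree. Since $Y^ag=gY^a+ag'Y^{a-1}+\cdots$, we have
$$
AB=fg\,Y^{a+b}+(fv+ug+afg')\,Y^{a+b-1}+\cdots.
$$
This gives~(1), and comparing with the same formula for $BA$ gives~(2). For~(3), expand
$$
[A,B^s]=\sum_{i=0}^{s-1}B^i\,[A,B]\,B^{s-1-i}.
$$
If $[A,B]=0$, both sides of~(3) are $-\infty$. Otherwise, by~(1), all $s$ summands have degree $(s-1)b+\deg[A,B]$ and the same leading coefficient $g^{s-1}\ell([A,B])$. These coefficients do not cancel, because $k$ has characteristic zero.
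\end{proof}

\section{The computation of the centralizer}

We begin with a well known property of commuting differential operators (cf.~\cite{A}).

\begin{lemma}\label{lem:cancel}
Suppose that $n:=\deg P>0$. If $R,S\in\Z(P)\setminus\{0\}$ have the same degree $m$, then $\deg(R-\lambda S)<m$ for some $\lambda\in k\setminus\{0\}$. In particular, taking $S=1$, the elements of $\Z(P)$ of degree $0$ lie in $k$.
\end{lemma}

\begin{proof}
Let $p,r,s$ be the leading coefficients of $P,R,S$. By Proposition~\ref{prop:rules}(2),
$$
\frac{r'}{r}=\frac{mp'}{np}=\frac{s'}{s}.
$$
Hence $(r/s)'=0$, and we can take $\lambda:=r/s$.
\end{proof}

\begin{proposition}\label{prop:drop}
Suppose that $[Q,P]=1$ and $n:=\deg P>0$. Then
$$
\deg[Q,R]=\deg R-n\qquad\text{for all $R\in\Z(P)\setminus k$.}
$$
\end{proposition}

\begin{proof}
For $R\ne 0$, the drop $\Delta(R):=\deg[Q,R]-\deg R$ belongs to $\mathbb{Z}\cup\{-\infty\}$ and is at most $\deg Q$. So, if the statement is false, among the elements $R\in\Z(P)\setminus k$ with $\Delta(R)\ne -n$ we can choose one for which $\Delta(R)$ is largest. Let $m:=\deg R$. By Lemma~\ref{lem:cancel}, we have $m>0$, and there is $\lambda\in k\setminus\{0\}$ such that
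$$
T:=R^n-\lambda P^m\in\Z(P)\qquad\text{satisfies}\qquad \deg T<mn.
$$
Since $[Q,P]=1$,
$$
[Q,T]=[Q,R^n]-\lambda mP^{m-1}.
$$
By Proposition~\ref{prop:rules}, the two terms on the right have degrees $mn+\Delta(R)$ and $mn-n$. These are different, and so
$$
\deg[Q,T]=mn+\max\{\Delta(R),-n\}.
$$
In particular $[Q,T]\ne 0$, whence $T\notin k$. As $\deg T<mn$, we obtain both $\Delta(T)>-n$ and $\Delta(T)>\Delta(R)$, contrary to the choice of $R$.
\end{proof}

\begin{theorem}\label{th:main}
Let $P\in W$. If there is $Q\in W$ with $[Q,P]=1$, then $\Z(P)=k[P]$.
\end{theorem}

\begin{proof}
Clearly $P\notin k$ and $k[P]\subseteq\Z(P)$. If $P\in k[X]$, we apply the automorphism $X\mapsto Y$, $Y\mapsto -X$ of $W$. So we may assume that $n:=\deg P>0$.

We show by induction on $m:=\deg R$ that every $R\in\Z(P)\setminus k$ belongs to $k[P]$. The element $[Q,R]$ is in $\Z(P)$, because
$$
P[Q,R]-[Q,R]P=[Q,PR-RP]=0,
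$$
and it has degree $m-n$ by Proposition~\ref{prop:drop}. By the inductive hypothesis it is a nonzero polynomial in $P$, and therefore $n$ divides $m$. Lemma~\ref{lem:cancel} now gives $\lambda\in k$ with $\deg(R-\lambda P^{m/n})<m$. Again by the inductive hypothesis, $R-\lambda P^{m/n}\in k[P]$. Hence $R\in k[P]$.
\end{proof}

\begin{remark}
Apart from the reduction to $\deg P>0$, we have not used that the coefficients are polynomials. Let $K$ be any differential field of characteristic zero with field of constants $k$. The same proof shows that, if $P,Q$ are linear ordinary differential operators over $K$ with $[Q,P]=1$ and $P$ of positive order, then every such operator commuting with $P$ belongs to $k[P]$.
\end{remark}

\end{document}
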